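\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Rotating Black Holes in Multi-Metric Gravity without Fine Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Outside the proportional branch, the known Kerr-(A)dS black holes of ghost free multi-metric gravity exist only on a measure zero set of couplings, and their metrics share one background and one set of rotation parameters. We show that the theory imposes neither restriction. In every dimension $D\geq4$, and for every tree of $N\geq3$ metrics, we construct exact non-proportional Kerr-(A)dS black holes of arbitrary mass and spins on an open set of couplings. In $D=4$ they may be charged under a single Maxwell field. Given enough metrics, different ones can carry black holes with independent spins and different cosmological constants. In odd dimensions we find a second untuned family, present already in bigravity, in which every metric is an equal-spin rotating black hole, with mass, spin and cosmological constant varying from site to site. As an example, we give an explicit Kerr-Newman-de Sitter solution of the three-site deconstruction of a flat extra dimension, where the earlier non-proportional constructions fail.
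\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The ghost free potential of de Rham, Gabadadze and Tolley \cite{dRGT} led quickly to bigravity \cite{HR}, and then to theories of $N$ metrics interacting in pairs along the edges of a tree \cite{HinterbichlerRosen}. Since real black holes rotate, it matters which of these theories admit rotating black holes.

The simplest solutions have all metrics proportional. These need no special choice of couplings, but they require matching matter sources on every site, and small black holes of this kind are unstable \cite{WSA1}. Non-proportional rotating solutions were found in 4-dimensional bigravity by Babichev and Fabbri \cite{BF}, and extended to non-zero cosmological constant by Ay\'on-Beato, Higuita-Borja and M\'endez-Zavaleta \cite{AHM}. Wood, Saffin and Avgoustidis \cite{WSA1} generalised them to any $N$ and any dimension $D$, and added a partially proportional branch. Their analysis was continued in \cite{WSA2}, and further Kerr-Schild solutions appear in \cite{GR}.

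All of these rotating solutions use one Kerr-Schild background and one null vector for every metric. The rotation parameters therefore agree on all sites, as do the cosmological constants once constant conformal factors are removed. Each non-proportional interaction then imposes one equation on the couplings. Ref.~\cite{WSA1} concluded that the non- and partially proportional rotating solutions occupy a set of measure zero in the space of theories. In particular, a Kerr-Newman black hole charged under a single Maxwell field appeared to need fine tuning. Static black holes have no such problem.

In this work we show that these restrictions belong to the ansatz. For $D\geq4$ and any tree with $N\geq3$, we construct non-proportional Kerr-(A)dS black holes, with arbitrary mass and spins, on an open set of couplings (Theorem~\ref{Th1}). The idea is to give the neighbour of the black hole a further interaction, of a type that contains an integration constant. This constant can then solve the equation that was previously a condition on the theory. For odd $D$ and equal spins we also treat $N=2$, and make every metric a rotating black hole (Theorem~\ref{Th2}).

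Several ingredients have antecedents. The forms of the square root matrix that make the interaction act as a cosmological constant were classified in $D=4$ by Kocic, H\"og\aa s, Torsello and M\"ortsell \cite{Kocic}. Our backgrounds are the left-invariant constant curvature metrics of Milnor and Nomizu \cite{Milnor,Nomizu}; a special case of the pairs we use is the anisotropic de Sitter solution of massive gravity in \cite{GLM}. Our second family extends a disformal invariance of the Myers-Perry metric noticed in scalar-tensor theory by Baake and Hassaine \cite{BH}.

Section \ref{Sec:Review} reviews the theory, section \ref{Sec:BG} constructs the backgrounds, section \ref{Sec:BH} constructs the black holes, and section \ref{Sec:Conclusion} concludes. Two derivations are placed in appendices. The signature is mostly plus and $D\geq4$ throughout.

\section{Review of multi-metric gravity}\label{Sec:Review}

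The metrics $g^{(i)}$, $i=0,\dots,N-1$, live on one $D$-dimensional manifold and are labelled by the sites of a tree. To each oriented edge $i\to k$ we attach the principal square root
\begin{equation}
S_{i\to k}=\sqrt{g_{(i)}^{-1}g_{(k)}}
\end{equation}
and constants $\beta_0,\dots,\beta_D$, whose edge label we suppress. The gravitational action is
\begin{align}
I={}&\sum_i\frac{M_i^{D-2}}{2}\int\dd^Dx\sqrt{-g_{(i)}}\,R_{(i)}\nonumber\\
&-\sum_{i\to k}\int\dd^Dx\sqrt{-g_{(i)}}\sum_{m=0}^D\beta_m e_m(S_{i\to k})\;,
\end{align}
where $e_m$ are the elementary symmetric polynomials. By the \emph{couplings} we mean all the $M_i$ and all the $\beta_m$. Reversing an edge amounts to the relabelling $\beta_m\leftrightarrow\beta_{D-m}$, so we may orient edges as we please.

The field equations are \cite{WSA1}
\begin{equation}\label{eom}
M_i^{D-2}G^{(i)\mu}{}_\nu+W^{(i)\mu}{}_\nu=T^{(i)\mu}{}_\nu\;.
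\end{equation}
An edge $i\to k$ with matrix $S$ contributes $W_+$ to $W^{(i)}$ and $W_-$ to $W^{(k)}$, where
\begin{align}
W_+&=\sum_{m=0}^D(-1)^m\beta_mY_m(S)\;,\label{Wp}\\
W_-&=\sum_{m=0}^D(-1)^m\beta_{D-m}Y_m(S^{-1})\;,\label{Wm}
\end{align}
and $Y_m(S)=\sum_{n=0}^m(-1)^nS^{m-n}e_n(S)$.

For a polynomial in an auxiliary variable $\xi$, let $\langle\,\cdot\,\rangle$ denote the linear operation $\langle\xi^m\rangle=\beta_m$. We will need
\begin{align}
w_+(u)&=\langle(1+\xi u)^{D-1}\rangle\;,\\
w_-(u)&=\langle\xi(\xi+u^{-1})^{D-1}\rangle\;,\\
\Sigma(u)&=\langle\xi(1+\xi u)^{D-2}\rangle\;.
\end{align}
The last of these is the polynomial called $\Sigma^{(+)}$ in \cite{WSA1}.

\section{Background Solutions}\label{Sec:BG}

\subsection{Interactions that act as cosmological constants}

We use three types of edge. In each, $S$ has positive eigenvalues and $W_\pm$ are constant multiples of the identity. The derivation is in appendix \ref{App:W}.

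\emph{Type P (proportional).} Here $S=u$, a positive constant, and $W_\pm=w_\pm(u)$.

\emph{Type R (rank one).} Here $S=u+X$, where $u$ is a positive root of $\Sigma$ and $X$ is any matrix field of rank at most one. Again $W_\pm=w_\pm(u)$, whatever $X$ may be.

\emph{Type B (block).} Here $S$ is diagonalisable, with constant eigenvalues $p\neq q$ of multiplicities $2$ and $D-2$. Writing $Q=(1+\xi p)(1+\xi q)^{D-3}$, we require
\begin{equation}\label{Bcond}
\langle\xi Q\rangle=0\;,
\end{equation}
and then
\begin{equation}\label{BW}
W_+=\langle Q\rangle\;,\qquad W_-=\frac{\langle\xi^2Q\rangle}{pq^{D-3}}\;.
\end{equation}

If every edge has one of these types, Eqs.~\eqref{eom} become $N$ separate Einstein equations, with cosmological constants
\begin{equation}\label{Lambda}
\Lambda_i=\frac{1}{M_i^{D-2}}\Big(\sum_{i\to k}W_++\sum_{k\to i}W_-\Big)\;.
\end{equation}
The Bianchi constraints hold automatically. We write $\lambda_i=2\Lambda_i/[(D-1)(D-2)]$ for the corresponding sectional curvature.

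The origin of the fine tuning is now visible. On a type R edge the couplings fix $u$, and hence the contributions to $\Lambda_i$ and $\Lambda_k$. A shared Kerr-Schild background requires in addition that $\lambda_i=u^2\lambda_k$, and there is nothing left to solve for. On a type B edge, however, Eq.~\eqref{Bcond} is one equation for two numbers, so $W_+$ can be varied continuously. To exploit this we need pairs of Einstein metrics of type B whose two curvatures can be prescribed separately.

\subsection{Constant curvature metrics on a half-space}\label{Sec:half}

Take coordinates $x^\mu=(z,\mathbf x)$ on the half-space $z>0$, and let $H_{\mu\nu}$ be any constant Lorentzian matrix. The metric
\begin{equation}\label{half}
\bar g=z^{-2}H_{\mu\nu}\dd x^\mu\dd x^\nu
\end{equation}
is conformally flat. Because $z$ is a linear function, the conformal transformation law of the Ricci tensor gives $\bar R_{\mu\nu}=(D-1)\lambda\bar g_{\mu\nu}$, with
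\begin{equation}
\lambda=-H^{-1}(\dd z,\dd z)\;.
\end{equation}
Thus $\bar g$ has constant curvature $\lambda$, which can take any value \cite{Milnor,Nomizu}. Two such metrics have the constant matrix $S=\sqrt{H^{-1}\tilde H}$.

Suppose that $H$, with curvature $\lambda$, is given. We seek $\tilde H$ with a prescribed curvature $\tilde\lambda$.

For a type R edge this is always possible. Choose an $H$-null vector $n$ with $n^z=1$, put $n^\flat=Hn$, and set
\begin{equation}\label{Rpair}
\tilde H=u^2(H+c\,n^\flat\otimes n^\flat)\;,\qquad c=u^2\tilde\lambda-\lambda\;.
\end{equation}
Then $\tilde H$ is Lorentzian, with inverse $u^{-2}(H^{-1}-c\,n\otimes n)$, so its curvature is $\tilde\lambda$. Also $S=u(1+\tfrac c2n\otimes n^\flat)$.

For a type B edge, split the space of covectors $H$-orthogonally as $V_p\oplus V_q$, with dimensions $2$ and $D-2$. Let $\tilde H^{-1}$ equal $H^{-1}/p^2$ on $V_p$ and $H^{-1}/q^2$ on $V_q$, with the two spaces still orthogonal. If the projections of $\dd z$ have squared norms $y_p$ and $y_q$ with respect to $H^{-1}$, we need
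\begin{equation}
y_p+y_q=-\lambda\;,\qquad \frac{y_p}{p^2}+\frac{y_q}{q^2}=-\tilde\lambda\;,
\end{equation}
that is,
\begin{equation}
y_p=\frac{p^2(\lambda-q^2\tilde\lambda)}{q^2-p^2}\;,\qquad y_q=\frac{q^2(\lambda-p^2\tilde\lambda)}{p^2-q^2}\;.
\end{equation}
At least one of these is positive precisely when
\begin{equation}\label{ineq}
\lambda<\min(p,q)^2\,\tilde\lambda\quad\text{or}\quad\lambda>\max(p,q)^2\,\tilde\lambda\;.
\end{equation}

This condition guarantees that the splitting exists. Begin with any splitting in which one block is spacelike and has a positive value of $y$. The other block is Lorentzian and has dimension at least two, so it contains covectors of every squared norm. We can therefore pick covectors in the two blocks with squared norms $y_p$ and $y_q$. Their sum is non-zero and has the same squared norm as $\dd z$. By Witt's theorem some Lorentz transformation of $H$ carries this sum to $\dd z$, and it carries our splitting to the required one.

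Condition \eqref{ineq} holds automatically if $\tilde\lambda<0$. It is also invariant under $(p,q,\lambda,\tilde\lambda)\to(1/p,1/q,\tilde\lambda,\lambda)$, so the construction can start at either end of the edge.

\section{Rotating Black Holes}\label{Sec:BH}

\subsection{Arbitrary spins in arbitrary dimension}

We use the following result of general relativity \cite{GLPP,HHOY}. The Kerr-(A)dS metric with curvature parameter $\lambda$, mass parameter $r_s$ and $\lfloor(D-1)/2\rfloor$ rotation parameters $j_a$, subject to $1+\lambda j_a^2>0$, solves $R_{\mu\nu}=(D-1)\lambda g_{\mu\nu}$ and can be written as
\begin{equation}\label{KS}
g=\bar g+2\phi\,l\otimes l\;.
\end{equation}
Here $\bar g$ has constant curvature $\lambda$ and $l$ is a null 1-form. In $D=4$ the same form holds for the Kerr-Newman-(A)dS solution of the Einstein-Maxwell equations \cite{Carter,AHM}. Spaces of equal constant curvature are locally isometric, so we may take $\bar g$ to be of the form \eqref{half}.

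Choose disjoint connected subtrees $C_1,\dots,C_K$, called \emph{clusters}, which will carry the black holes. Call the other sites \emph{empty}, and call an empty site an \emph{anchor} if it is adjacent to a cluster. The choice is \emph{admissible} if there is at least one cluster and one empty site, and:
\begin{enumerate}
\item[(a)] no two clusters are adjacent, and no empty site is adjacent to two clusters;
\item[(b)] each connected component of the empty sites contains a site that is not an anchor.
\end{enumerate}

In each component, pick one such non-anchor as the root and orient all edges towards it. Orient the edges between clusters and anchors towards the anchors. Each anchor then has exactly one outgoing edge, which we take to be of type B. Edges inside clusters are of type P, and all the rest are of type R.

Suppose we have numbers $u$ or $(p,q)$ on each edge, as required by its type, such that the curvatures defined by Eq.~\eqref{Lambda} obey
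\begin{equation}\label{match}
\lambda_i=u^2\lambda_k\quad\text{on every edge $i\to k$ with $i$ in a cluster},
\end{equation}
and such that Eq.~\eqref{ineq} holds, with $(\lambda,\tilde\lambda)=(\lambda_i,\lambda_k)$, on every type B edge. These data give a solution in two steps.

First we build the backgrounds. Choose $H_0$ with curvature $\lambda_0$ and move through the tree. On an edge starting in a cluster, impose $H_k=u^2H_i$, which gives the right curvature by Eq.~\eqref{match}. On an edge between empty sites, use the appropriate construction of section \ref{Sec:half}. A tree has no cycles, so no consistency condition arises. We obtain metrics $\bar g^{(i)}=H_i/z^2$ of curvature $\lambda_i$. Within a cluster $C_A$ they have the form $a_i^2\bar g_A$, with constant $a_i$.

Next we insert the black holes. On each cluster separately, set
\begin{equation}\label{sol}
g^{(i)}=a_i^2\left(\bar g_A+2\phi_A\,l_A\otimes l_A\right),\qquad i\in C_A\;,
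\end{equation}
with any mass and spins, and keep $g^{(k)}=\bar g^{(k)}$ on the empty sites. The only square roots that change are those from a cluster to an anchor. As $l_A$ is null, these become
\begin{equation}
S=u\left(1-\phi_A\,l_A^\sharp\otimes l_A\right),
\end{equation}
where $l_A^\sharp=\bar g_A^{-1}l_A$. They are still of type R, with the same $u$. Hence no $W$-tensor changes, and every metric solves its own Einstein equation. For $\phi_A\neq0$ this $S$ is not diagonalisable, so the solution is outside the proportional branch.

It remains to count. Eq.~\eqref{match} gives one equation for each type P edge and one for each anchor. There is one unknown for each type P edge, and one for each type B edge after imposing Eq.~\eqref{Bcond}. The numbers agree, and appendix \ref{App:open} proves that the system has a non-degenerate solution which persists under all small changes of the couplings. We have therefore shown the following.

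\begin{theorem}\label{Th1}
Let $D\geq4$. Fix a tree, an admissible choice of clusters, and distinct real numbers $\lambda^*_1,\dots,\lambda^*_K$. There is a non-empty open set of couplings on which the vacuum equations have solutions with these properties:
\begin{enumerate}
\item[(i)] the metrics of $C_A$ are constant multiples of one Kerr-(A)dS metric, whose curvature parameter is as close as desired to $\lambda^*_A$;
\item[(ii)] the mass and all rotation parameters can be chosen freely and independently for each cluster;
\item[(iii)] the remaining metrics have constant curvature.
\end{enumerate}
In $D=4$, a cluster consisting of one site may instead carry a Kerr-Newman-(A)dS black hole of arbitrary charge, with a Maxwell field coupled to that site alone.
\end{theorem}

Every tree with $N\geq3$ has an admissible choice: take one leaf as the only cluster. More generally, any site $i$ at the start of a path $i,k,m$ can carry the black hole. Delete the edge between $i$ and $k$, and take the component containing $i$ as the cluster. In a chain, all but two metrics can thus carry the black hole. A chain of $4K-3$ metrics, with $K\geq2$, can instead carry $K$ independent black holes, on sites $0,4,8,\dots$.

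The solutions are defined on the part of the half-space where the fields $\phi_A l_A\otimes l_A$ are regular. Translations of $\mathbf x$ and dilatations preserve all the backgrounds and act transitively, so the regular regions of different clusters can always be made to overlap.

For a cluster with $\lambda>0$, choose $\mathbf x$ so that $\bar g=(-\dd z^2+\dd\mathbf x^2)/(\lambda z^2)$. The functions
\begin{equation}\label{static}
\mathbf X=\frac{\mathbf x}{\sqrt\lambda\,z}\;,\qquad t=\frac{1}{2\sqrt\lambda}\ln\left(z^2-|\mathbf x|^2\right)
\end{equation}
map the cone $|\mathbf x|<z$ onto an entire static patch, which is where the Kerr-Schild coordinates of \cite{GLPP} are defined. A solution with a single Kerr-de Sitter cluster therefore covers the whole region between the event and cosmological horizons, together with the future event horizon. It is stationary, because $\partial_t$ generates the dilatations.

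\subsubsection{Kerr-Newman-de Sitter black holes in 4d}

For the chain $0\to1\to2$ in $D=4$, with the black hole on site $0$, everything is explicit. Let $\beta_m$ and $\beta'_m$ be the couplings of the first and second edges, and let $u$ be a simple positive root of $\beta_1+2\beta_2u+\beta_3u^2$. Then $\Lambda_0=w_+(u)/M_0^2$, and Eq.~\eqref{match} says that the second edge must contribute
\begin{equation}
\omega=\frac{M_1^2\,w_+(u)}{M_0^2\,u^2}-w_-(u)
\end{equation}
to site $1$. Eqs.~\eqref{Bcond} and \eqref{BW} are linear in $p+q$ and $pq$. Provided $\Delta=\beta_2'^2-\beta'_1\beta'_3\neq0$, they give
\begin{align}
p+q&=-\left[\beta'_1\beta'_2+\beta'_3(\omega-\beta'_0)\right]/\Delta\;,\label{psum}\\
pq&=\left[\beta_1'^2+\beta'_2(\omega-\beta'_0)\right]/\Delta\;,\label{pprod}\\
M_2^2\Lambda_2&=\beta'_4+\left[\beta'_2+\beta'_3(p+q)\right]/(pq)\;.
\end{align}
The black hole exists whenever these $p$ and $q$ are distinct and positive and Eq.~\eqref{ineq} holds for $(\lambda_1,\lambda_2)$. All of these conditions are strict inequalities.

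For $\lambda=\Lambda_0/3>0$, define spheroidal coordinates by
\begin{equation}
X^1+iX^2=\sqrt{\frac{r^2+j^2}{\Xi}}\sin\theta\,e^{i\varphi}\;,\quad X^3=r\cos\theta\;,
\end{equation}
with $\Xi=1+\lambda j^2$. Put $\rho^2=r^2+j^2\cos^2\theta$ and $\Delta_\theta=1+\lambda j^2\cos^2\theta$. The Kerr-Newman-de Sitter fields are
\begin{align}
2\phi&=\frac{r_sr-r_Q^2}{\rho^2}\;,\qquad A=\frac{\sqrt2M_0r_Q\,r}{\rho^2}\,l\;,\label{KN1}\\
l&=\frac{\Delta_\theta}{\Xi}\dd v-\frac{j\sin^2\theta}{\Xi}\Big(\dd\varphi+\frac{j\,\dd r}{r^2+j^2}\Big)\;,\label{KN2}
\end{align}
where $\dd v=\dd t+\dd r/(1-\lambda r^2)$, and the Maxwell Lagrangian is $-F^2/4$. Since $1-\lambda|\mathbf X|^2=(1-\lambda r^2)\Delta_\theta/\Xi$, Eq.~\eqref{static} gives
\begin{equation}
v=\lambda^{-1/2}\ln\left[z(1+\sqrt\lambda\,r)\sqrt{\Delta_\theta/\Xi}\right].
\end{equation}
The solution is thus regular throughout the region $r>0$ of the half-space.

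\subsubsection{Deconstructed flat extra dimension}

Consider the $D=4$ chain that discretises a flat fifth dimension, studied in \cite{WSA1}. All $M_i=M$, and on every edge
\begin{equation}
(\beta_0,\dots,\beta_4)=\frac{M^2}{\delta y^2}(-6,3,-1,0,0)\;.
\end{equation}
The overall $M^2$ cancels from Eq.~\eqref{Lambda}, so we drop it, and we set $\delta y=1$. Then
\begin{equation}
w_+=-6+9u-3u^2\;,\quad w_-=\frac{3}{u^3}-\frac{3}{u^2}\;,\quad\Sigma=3-2u\;.
\end{equation}
The root of $\Sigma$ is $u=3/2$. There $w_+$ attains its maximum $3/4$, and $w_-$ attains its minimum $-4/9$ on $u>0$.

For $N=3$ this model has none of the rotating non- or partially proportional solutions of \cite{WSA1} with positive conformal factors. These use only edges of types P and R, with Eq.~\eqref{match} on both. If the first edge is of type R, then $\Lambda_0=3/4$ and $\Lambda_1=1/3$, so the second must supply $w_+=7/9>3/4$. If the second is of type R, then $\Lambda_2=-4/9$ and $\Lambda_1=-1$, so the first must supply $w_-=-7/4<-4/9$. Both are impossible.

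A type B edge supplies $\omega=7/9$ without difficulty. Eqs.~\eqref{psum} and \eqref{pprod} give $p+q=3$ and $pq=20/9$, so
\begin{equation}
(p,q)=\left(\tfrac53,\tfrac43\right),\qquad(\Lambda_0,\Lambda_1,\Lambda_2)=\left(\tfrac34,\tfrac13,-\tfrac{9}{20}\right).
\end{equation}
Write $\eta=-\dd z^2+\dd x_1^2+\dd x_2^2+\dd x_3^2$, and introduce the boosted 1-forms
\begin{align}
\vartheta_0&=\tfrac13\big(\sqrt{85}\,\dd z-\sqrt{76}\,\dd x_1\big)\;,\nonumber\\
\vartheta_1&=\tfrac13\big(\sqrt{85}\,\dd x_1-\sqrt{76}\,\dd z\big)\;.
\end{align}
The solution is
\begin{align}
g^{(0)}&=4z^{-2}\eta+2\phi\,l\otimes l\;,\\
g^{(1)}&=9z^{-2}\eta\;,\\
g^{(2)}&=z^{-2}\left[25(-\vartheta_0^2+\dd x_2^2)+16(\vartheta_1^2+\dd x_3^2)\right],
\end{align}
where $\phi$, $l$ and the Maxwell field are given by Eqs.~\eqref{KN1} and \eqref{KN2} with $\lambda=1/4$. The mass, spin and charge are arbitrary.

As a check, $\dd z=(\sqrt{85}\,\vartheta_0+\sqrt{76}\,\vartheta_1)/3$, so the curvature of $g^{(2)}$ is $\frac{85}{225}-\frac{76}{144}=-\frac3{20}=\Lambda_2/3$. Wherever $\phi\geq0$, the closed form $\vartheta_0$ is timelike for all three metrics, so they share a spacelike foliation there.

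The same black hole exists for every $N>3$, with type R edges after site $2$. The only relevant change is that $\Lambda_2=-\frac9{20}+\frac34=\frac3{10}$. Condition \eqref{ineq} still holds, since $\frac13<\frac{16}{9}\cdot\frac3{10}$.

\subsection{Equal spins in odd dimension}

The construction above needs at least two empty sites. In odd dimensions we can dispense with them, by using type R edges on which $X$ is not nilpotent.

Let $D=2n+3$ with $n\geq1$. The Kerr-(A)dS metric with all spins equal is \cite{GLPP,KLR}
\begin{align}
g_{\lambda,\mu,j}={}&-P\dd t^2+\frac{\dd r^2}{hP}+r^2h\left(\dd\psi'+\mathcal A-\Omega\dd t\right)^2\nonumber\\
&+r^2\hat g\;,\label{MP}
\end{align}
where
\begin{gather}
h=1+\frac{\mu j^2}{r^{2n+2}}\;,\qquad\Omega=\frac{\mu j}{r^{2n+2}h}\;,\nonumber\\
P=1-\lambda r^2-\frac{\mu}{r^{2n}h}\;.
\end{gather}
Here $\hat g$ is the Fubini-Study metric on $\mathbb{CP}^n$, and $(\dd\psi'+\mathcal A)^2+\hat g$ is the unit $S^{2n+1}$. This metric obeys $R_{\mu\nu}=(D-1)\lambda g_{\mu\nu}$. Ref.~\cite{KLR} states it for $\lambda<0$, and the identity extends to all $\lambda$ because it is rational in $\lambda$. We take $\mu>0$.

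Choose $\kappa\geq0$ with $\kappa+\lambda>0$, and define the positive quantities
\begin{gather}
\alpha=(\kappa+\lambda)^{-1/2}\;,\qquad\mathcal N=\sqrt{1+\kappa r^2}\;,\nonumber\\
E=\Big(r^2+\frac{\alpha^2\mu}{r^{2n}h}\Big)^{1/2}.
\end{gather}
They satisfy $E^2=\alpha^2(\mathcal N^2-P)$. Now change coordinates by
\begin{gather}
\dd t=\alpha\,\dd\tau-\chi\,\dd r\;,\qquad\dd\psi'=\dd\psi-\Omega\chi\,\dd r\;,\nonumber\\
\chi=\frac{E}{\alpha\mathcal NP\sqrt h}=\frac{\sqrt{1-P/\mathcal N^2}}{P\sqrt h}\;.\label{change}
\end{gather}
The first two terms of Eq.~\eqref{MP} become
\begin{equation}
-\alpha^2P\,\dd\tau^2+\frac{2E}{\mathcal N\sqrt h}\dd\tau\dd r+\frac{\dd r^2}{\mathcal N^2h}\;,
\end{equation}
and so
\begin{align}
g_{\lambda,\mu,j}={}&-\alpha^2\mathcal N^2\dd\tau^2+\Big(\frac{\dd r}{\mathcal N\sqrt h}+E\,\dd\tau\Big)^2\nonumber\\
&+r^2h\left(\dd\psi+\mathcal A-\alpha\Omega\,\dd\tau\right)^2+r^2\hat g\;.\label{ADM}
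\end{align}
This is smooth and Lorentzian on all of $\mathcal M=\mathbb R\times(0,\infty)\times S^{2n+1}$, including the horizons.

The functions $h$, $E$ and $\alpha\Omega$ depend on the parameters only through $\alpha^2\mu$ and $j/\alpha$. Consider therefore two black holes whose spins have the same sign, with
\begin{equation}\label{scaling}
\frac{\tilde\mu}{\mu}=\frac{\kappa+\tilde\lambda}{\kappa+\lambda}\;,\qquad\tilde\mu\tilde j^2=\mu j^2\;.
\end{equation}
In the form \eqref{ADM} they differ only by a constant factor in the lapse. The matrix $\sqrt{g^{-1}\tilde g}$ is diagonalisable with eigenvalues $(\tilde\alpha/\alpha,1,\dots,1)$, so it differs from the identity by a matrix of rank at most one. For Ricci-flat metrics and constant lapse, this scaling of $\mu$ and $j$ is the one found in \cite{BH}. The non-constant lapse $\mathcal N$ is what allows $\lambda$ and $\tilde\lambda$ to be arbitrary.

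Different edges may use different values of $\kappa$. For one fixed black hole and two values $\kappa_1,\kappa_2$, Eq.~\eqref{change} gives
\begin{gather}
\alpha_1\dd\tau_1-\alpha_2\dd\tau_2=(\chi_1-\chi_2)\dd r\;,\nonumber\\
\dd\psi_1-\dd\psi_2=\Omega(\chi_1-\chi_2)\dd r\;,
\end{gather}
where
\begin{equation}
\chi_1-\chi_2=\frac{\mathcal N_2^{-2}-\mathcal N_1^{-2}}{\sqrt h\left(\sqrt{1-P/\mathcal N_1^2}+\sqrt{1-P/\mathcal N_2^2}\right)}\;.
\end{equation}
The poles at $P=0$ have cancelled, so the two forms are related by a diffeomorphism of $\mathcal M$.

Suppose now that $\Sigma$ has a positive root $u$ on every edge. Fix constants $a_i>0$ with $a_k/a_i=u$ on each edge $i\to k$. Compute $\lambda_i$ from Eq.~\eqref{Lambda} with $W_\pm=w_\pm(u)$, and put $\hat\lambda_i=a_i^2\lambda_i$. On each edge, choose any $\kappa\geq0$ exceeding both $-\hat\lambda_i$ and $-\hat\lambda_k$.

Start from any $\mu_0>0$ and $j_0$, and move outwards through the tree. To cross an edge, write the metric already constructed in the form \eqref{ADM}, using the $\kappa$ of that edge. Define the next metric by changing the lapse according to Eq.~\eqref{scaling}, with curvature parameters $\hat\lambda$, and by replacing the overall factor $a^2$. Every edge is then of type R, and every metric solves its Einstein equation. This proves our second result.

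\begin{theorem}\label{Th2}
Let $D=2n+3\geq5$. Take any tree with $N\geq2$, and any couplings for which $\Sigma$ has a positive root on every edge. The vacuum equations have smooth solutions on $\mathcal M$ in which each $g^{(i)}$ is isometric to $a_i^2g_{\hat\lambda_i,\mu_i,j_i}$. The parameters $\mu_0>0$ and $j_0$ are free, and those of adjacent sites are related by Eq.~\eqref{scaling}, with a separate choice of $\kappa$ on each edge.
\end{theorem}

The hypothesis is the same one needed for the static non-proportional solutions of \cite{WSA1}. If adjacent $\hat\lambda_i$ are unequal, each mass ratio is a strictly monotonic function of its $\kappa$. The family then has $N+1$ parameters, namely $N$ masses in an open range and one spin, and for $j_0\neq0$ adjacent rotation parameters differ.

For $j_0=0$ and small $\mu_0$, each function $P$ has a simple zero at which it changes from negative to positive. These zeros persist for small $j_0$. There is thus an open range of parameters in which every metric is a rotating black hole with a non-degenerate event horizon.

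\subsection{Remarks on scope and stability}

For $\lambda\leq0$, the half-space \eqref{half} is a Poincar\'e patch of anti-de Sitter space or half of Minkowski space. In these cases Theorem~\ref{Th1} gives a solution on that patch only, and we do not know whether it extends. Theorem~\ref{Th2} covers the whole exterior for either sign of $\lambda$.

In Theorem~\ref{Th1}, the metrics beyond a type B edge do not in general share the axial symmetries of the black hole. When there are several clusters, we make no claim that the singularity of one metric lies behind the horizon of another.

We have not analysed stability. The perturbations on non-proportional edges do not have the Fierz-Pauli form \cite{WSA2}, and type B edges would require a separate treatment.

\section{Conclusion}\label{Sec:Conclusion}

We have shown that rotating black holes outside the proportional branch do not require fine tuning. With three or more metrics, a block interaction provides an integration constant that solves the matching condition on the cosmological constants. This gives Kerr-(A)dS black holes with arbitrary spins in every $D\geq4$, and Kerr-Newman-(A)dS black holes in $D=4$, on open sets of couplings. In odd dimensions with equal spins, a rescaling of the lapse removes the matching condition altogether, for any number of metrics.

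One case is left open by both constructions: bigravity in even dimensions, including $D=4$, or with unequal spins. It would be interesting to know whether untuned non-proportional rotating black holes exist there, or whether a third metric is necessary.

\appendix

\section{Derivation of the $W$-tensors}\label{App:W}

Expanding $\det(1+\xi S)\,(1+\xi S)^{-1}$ in powers of $\xi$ gives the adjugate matrix as
\begin{equation}
\adj(1+\xi S)=\sum_m(-1)^mY_m(S)\,\xi^m\;.
\end{equation}
Eqs.~\eqref{Wp} and \eqref{Wm} therefore read
\begin{align}
W_+&=\langle\adj(1+\xi S)\rangle\;,\label{A1}\\
W_-&=\langle\xi\adj(\xi+S^{-1})\rangle=\frac{\langle\xi S\adj(1+\xi S)\rangle}{\det S}\;.\label{A2}
\end{align}
For $S=u$ these reduce to $w_\pm(u)$.

A matrix $X$ of rank at most one obeys $X^2=(\Tr X)X$, and hence
\begin{equation}
\adj(c+X)=c^{D-1}+c^{D-2}(\Tr X-X)\;.
\end{equation}
If $S=u+X$, then $S^{-1}=u^{-1}+X'$, where $X'=-u^{-1}S^{-1}X$ also has rank at most one. Thus
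\begin{align}
W_+&=w_+(u)+\Sigma(u)(\Tr X-X)\;,\\
W_-&=w_-(u)+u^{2-D}\Sigma(u)(\Tr X'-X')\;,
\end{align}
which gives type R when $\Sigma(u)=0$.

Finally, let $S=p\Pi_p+q\Pi_q$, with complementary projectors of ranks $2$ and $D-2$. Then
\begin{equation}
\adj(1+\xi S)=Q\left[1+\xi(q\Pi_p+p\Pi_q)\right].
\end{equation}
Since $S(q\Pi_p+p\Pi_q)=pq$, Eqs.~\eqref{A1} and \eqref{A2} give
\begin{align}
W_+&=\langle Q\rangle+\langle\xi Q\rangle(q\Pi_p+p\Pi_q)\;,\\
W_-&=\frac{\langle\xi Q\rangle S+pq\langle\xi^2Q\rangle}{p^2q^{D-2}}\;.
\end{align}
Imposing Eq.~\eqref{Bcond} yields Eq.~\eqref{BW}.

\section{Existence of an open set of couplings}\label{App:open}

We first find one set of couplings for which the data required in Theorem~\ref{Th1} exist. We then show that the data persist.

\emph{A reference point.} Take all $M_i=1$, and $u=1$ on every edge of type P or R. Assign the curvature $\lambda^*_A$ to all sites of $C_A$ and to its anchors. Assign further distinct values to the remaining sites. Eq.~\eqref{match} then holds. Two anchors of one cluster cannot be adjacent, as that would close a cycle. The two ends of each type B edge therefore have different curvatures.

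On type P edges take $\beta_1=b$ and $\beta_2=\dots=\beta_{D-1}=0$, where $b$ is a large positive number, so that $\Sigma=b$. On all other edges take
\begin{equation}
\beta_1=D-2\;,\quad\beta_2=-1\;,\quad\beta_3=\dots=\beta_{D-1}=0\;.
\end{equation}
On type R edges, $\Sigma=(D-2)(1-u)$ then has a simple root at $u=1$. On type B edges,
\begin{equation}
\langle\xi Q\rangle=D-2-p-(D-3)q\;,
\end{equation}
and we choose $q=1-\epsilon$ and $p=1+(D-3)\epsilon$. Because the curvatures at the two ends differ, Eq.~\eqref{ineq} holds for small $\epsilon>0$. Along the line $\langle\xi Q\rangle=0$ we have
\begin{equation}
\langle Q\rangle=\beta_0+(D-2)^2+\tfrac12(D-2)(D-3)(q^2-2q)\;,
\end{equation}
whose $q$-derivative is $-(D-2)(D-3)\epsilon\neq0$. The map
\begin{equation}\label{map}
(p,q)\mapsto\big(\langle\xi Q\rangle,\langle Q\rangle\big)
\end{equation}
thus has non-zero Jacobian at this point.

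The couplings $\beta_0$ and $\beta_D$ are still free. They enter neither $\Sigma$ nor $\langle\xi Q\rangle$. On each type of edge, $\beta_0$ simply shifts $W_+$ and $\beta_D$ simply shifts $W_-$. Every site lies on some edge, so we can choose them to make Eq.~\eqref{Lambda} reproduce all the assigned curvatures.

\emph{Persistence.} Now vary all the couplings slightly. The simple roots on type R edges persist and vary smoothly.

Consider next a cluster. All its edges to the outside are of type R, so their contributions are already known. Normalise $a_i=1$ on one of its sites. The conditions \eqref{match} on its internal edges are equivalent to
\begin{equation}
\sum_{i\to k}W_++\sum_{k\to i}W_-=\frac{M_i^{D-2}\Lambda}{a_i^2}\;,\qquad i\in C_A\;,
\end{equation}
for some constant $\Lambda$. These are $|C_A|$ equations for $\Lambda$ and the remaining $a_i$. Using $w_+'=(D-1)\Sigma$ and $w_-'=-(D-1)u^{-D}\Sigma$, their linearisation in the unknowns at the reference point is
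\begin{equation}
-(D-1)b\,(L\,\delta a)_i+2\Lambda\,\delta a_i-\delta\Lambda=0\;,
\end{equation}
where $L$ is the graph Laplacian of $C_A$.

Since $C_A$ is connected, $L$ is positive definite on the orthogonal complement of the constants. For large $b$, projecting onto that complement forces $\delta a_i$ to be constant. The normalisation then gives $\delta a_i=0$, and so $\delta\Lambda=0$. The implicit function theorem therefore solves the cluster equations for all nearby couplings, with $\Lambda$ near its reference value.

This fixes, through Eq.~\eqref{match}, the curvature required of each anchor. Within each component of the empty sites, treat the anchors in order of decreasing distance from the root. When an anchor is reached, every incoming edge is either of type R or a type B edge already dealt with. Its required curvature therefore prescribes $W_+=\langle Q\rangle$ on its one outgoing edge. As the map \eqref{map} is locally invertible, we can solve for $(p,q)$, smoothly in the couplings.

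The curvatures of the other empty sites are simply defined by Eq.~\eqref{Lambda}. Positivity of the eigenvalues, $p\neq q$ and Eq.~\eqref{ineq} are strict inequalities, so they continue to hold. The data thus exist on a full neighbourhood of the reference point, which completes the proof of Theorem~\ref{Th1}.

\end{document}
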